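\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

\title{Optimality of the It\^o-jet projection:\\ a proof by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong and Brigo showed that the It\^o-jet projection of a stochastic
differential equation (SDE) onto a submanifold is the best small-time
mean-square approximation to the metric projection of its solution, for both
the geodesic and the ambient distance. We prove this by writing the squared
distance as a product of two vanishing factors and applying the product rule
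for the generator twice. One computation covers both distances, in any chart.
It needs no curvature expansion, no second moments of iterated integrals and
no constrained optimization. It also shows that the same SDE is optimal when
the error is measured against the unprojected solution.
\end{abstract}

\noindent{\bf Keywords:} SDEs on submanifolds, It\^o-jet projection,
It\^o-vector projection, metric projection, It\^o--Taylor expansion.

\medskip
\noindent AMS classification codes: 58J65, 60H10, 60J60, 58A20

\section{Introduction}

In this paper we give a short proof of the optimality theorem for the It\^o-jet
projection \cite[Theorem 3]{AB}. A diffusion $X$ in $\R^r$ starts on a
submanifold $M$. Its nearest point $\pi(X)$ on $M$ does not usually satisfy a
closed equation, and the theorem identifies the SDE on $M$ that follows
$\pi(X)$ most closely over short times.

The idea is already visible for ordinary differential equations. Let $z$ be the
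difference, in a chart, between $\pi(X)$ and its approximation. A squared
distance between these two points is a quadratic form in $z$ with variable
coefficients. Since $z$ starts at zero, only the initial value of the
coefficients affects the leading term of the error. So we should make the
initial velocity of $z$ vanish, whichever distance we use.

For SDEs the $t$ term of the mean squared error selects the diffusion
coefficient, and the $t^2$ term selects the drift. The $t^2$ term comes from a
differential operator of order four, so it appears to require the expansion of
the squared distance to fourth order, where curvature enters. However, the
right diffusion coefficient makes the $t$ term vanish. The $t^2$ term is then
the leading one, and again only the initial quadratic form matters. We should
therefore make the initial drift of $z$ vanish, and this is the definition of
the It\^o-jet projection.

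The theorem is due to Armstrong and Brigo \cite{AB}; the published version,
with Rossi Ferrucci, is \cite{ABR}. The proof in \cite{AB} establishes
orthogonality relations for iterated It\^o integrals and uses them to find the
mean square of a strong It\^o--Taylor expansion of $z$. It transfers the answer
to the geodesic distance by a curvature expansion in normal coordinates, and to
the ambient distance by a further lemma. Armstrong, Brigo and Ferrucci
\cite{ABF} gave a second treatment, which is the closest to ours. They expand
the actual mean squared error in $t$, and use martingale estimates to control
exits from a tubular neighbourhood. They derive formulae for the projections in
ambient coordinates, solve constrained optimization problems, and treat the
intrinsic distance afterwards.

The formulation with actual errors, and its localization, are taken from
\cite{ABF}. Our two tools are classical. One is the product rule for a
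diffusion generator, or carr\'e du champ identity \cite{BGL}. The other is the
factorization of a function at a critical point with which the proof of the
Morse lemma begins \cite[\S 2]{Milnor}. Our contribution is to factor the error
\emph{before} applying the generator. Both Taylor coefficients then appear as
sums of squares, and the minimizers can be read off.

Section \ref{sec:taylor} fixes notation. The proof is in Section \ref{sec:jet},
and for the statement in \cite{AB} it uses only equations \eqref{product} and
\eqref{mean} from Section \ref{sec:taylor}. The remaining material is
supplementary. Section \ref{sec:vector} treats the It\^o-vector projection,
Section \ref{sec:examples} gives two examples, and Section
\ref{sec:coordinates} recovers the coordinate formula for the drift. We
conclude in Section \ref{sec:conclusions}.

\section{Expectations of stochastic Taylor series}
\label{sec:taylor}

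Let $W^1,\dots,W^m$ be independent Brownian motions, with Greek indices
$\alpha,\beta$ running from $1$ to $m$. Consider an It\^o SDE in Euclidean
space,
\[
\ed Z=\mu(Z)\,\ed t+\sum_\alpha\sigma_\alpha(Z)\,\ed W^\alpha,\qquad Z_0=p .
\]
All functions and coefficients are taken to be smooth near $p$. Put
\[
L_\alpha f=Df(\sigma_\alpha),\qquad
L_0f=Df(\mu)+\tfrac12\sum_\alpha D^2f(\sigma_\alpha,\sigma_\alpha).
\]
For any bilinear product $uv$, Leibniz's rule gives
\begin{equation}\label{product}
\begin{split}
L_\alpha(uv)&=(L_\alpha u)v+u(L_\alpha v),\\
L_0(uv)&=(L_0u)v+u(L_0v)+\sum_\alpha(L_\alpha u)(L_\alpha v).
\end{split}
\end{equation}

For a word $\xi=(\xi_1,\dots,\xi_j)$ in the letters $0,\dots,m$, let $I^\xi_t$
be the iterated It\^o integral of $1$ against
$\ed W^{\xi_1},\dots,\ed W^{\xi_j}$, innermost first, where $W^0_t=t$. Let
$\|\xi\|$ be the length of $\xi$ plus its number of zeros. The
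\emph{It\^o--Taylor expansion of order $k$} of $f$ is \cite[Chapter 5]{KP}
\[
T_kf=\sum_{\|\xi\|\le 2k}(L_{\xi_1}\cdots L_{\xi_j}f)(p)\,I^\xi_t .
\]
If $\xi$ has a non-zero letter then $E[I^\xi_t]=0$, because It\^o integrals are
centred and integration in time preserves this. Otherwise $I^\xi_t=t^j/j!$.
Hence
\begin{equation}\label{mean}
E[T_1f]=f(p)+t\,L_0f(p),\qquad
E[T_2f]=E[T_1f]+\tfrac12t^2L_0^2f(p).
\end{equation}

The following standard estimate connects these polynomials with actual
expectations.

\begin{lemma}\label{lem:actual}
Let $\tau$ be the first time that $|Z_t-p|=\rho$, for a small fixed $\rho>0$.
As $t\to0$, both $E[f(Z_{t\wedge\tau})]$ and $E[f(Z_t);\,t<\tau]$ equal
$E[T_2f]+O(t^3)$.
\end{lemma}

\begin{proof}
The coefficients are bounded up to time $\tau$. The Burkholder--Davis--Gundy
inequality $E[N_t^6]\le C\,E[\langle N\rangle_t^3]$, for continuous local
martingales $N$ with $N_0=0$, therefore gives
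$E|Z_{t\wedge\tau}-p|^6=O(t^3)$. By Markov's inequality
$\mathbb P(\tau\le t)=O(t^3)$, so the two expectations differ by $O(t^3)$.
It\^o's formula and the same bound give
\[
E[f(Z_{t\wedge\tau})]=f(p)+\int_0^tE[L_0f(Z_{s\wedge\tau})]\,\ed s+O(t^4).
\]
Apply this to $f$, $L_0f$ and $L_0^2f$, and use that $L_0^3f$ is bounded on the
ball.
\end{proof}

\section{Optimality of the projections}

Let $M\subseteq\R^r$ be a smooth embedded $n$-dimensional submanifold with
geodesic distance $d_M$. Take any chart $\psi$ around $x_0\in M$, and set
$\phi=\psi^{-1}$ and $y_0=\psi(x_0)$. Write $h=D\phi(y_0)^TD\phi(y_0)$ for the
induced metric at $y_0$, and $|v|_h^2=\ip{v}{hv}$. We are given the first of
the equations
\begin{align*}
\ed X&=a(X,t)\,\ed t+\sum_\alpha b_\alpha(X,t)\,\ed W^\alpha, & X_0&=x_0,\\
\ed Y&=A(Y,t)\,\ed t+\sum_\alpha B_\alpha(Y,t)\,\ed W^\alpha, & Y_0&=y_0,
\end{align*}
and must choose the second. The approximating process on $M$ is $\phi(Y)$. We
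apply Section \ref{sec:taylor} to $Z_t=(X_t,Y_t,t)$, so that
\[
p=(x_0,y_0,0),\qquad \mu=(a,A,1),\qquad \sigma_\alpha=(b_\alpha,B_\alpha,0).
\]
In particular the operators $L_1,\dots,L_m$ involve neither $a$ nor $A$.

\subsection{The It\^o-jet projection}
\label{sec:jet}

Two textbook facts are needed to state the theorem; see
\cite[Chapters 5 and 6]{Lee}. First, $d_M^2$ is smooth near $(x_0,x_0)$.
Second, the nearest point map $\pi$ onto $M$ is well defined and smooth near
$x_0$, and is constant along short normal segments. Since $\pi$ fixes $M$, its
derivative at a point of $M$ is the orthogonal projection $\Pi$ onto the
tangent space. We write $P=\psi\circ\pi$.

\begin{definition}[\cite{AB}]
The \emph{It\^o-jet projection} has coefficients
\begin{equation}\label{jet}
\hat B_\alpha=DP(b_\alpha)=\psi_*\Pi b_\alpha,\qquad
\hat A=DP(a)+\tfrac12\sum_\alpha D^2P(b_\alpha,b_\alpha),
\end{equation}
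where the right-hand sides are evaluated at $(\phi(y),t)$.
\end{definition}

In the language of \cite{jets}, the $2$-jet at $0$ of a map $\gamma$ on $\R^m$
represents the diffusion coefficients $\partial_\alpha\gamma(0)$ and the drift
$\frac12\Delta\gamma(0)$ at the point $\gamma(0)$. If $\gamma$ represents
$(b,a)$, the chain rule shows that $P\circ\gamma$ represents $(\hat B,\hat A)$.
So \eqref{jet} is the SDE of the jet $\pi\circ\gamma$, written in the chart
$\psi$.

The whole computation is contained in the next proposition.

\begin{proposition}\label{prop:square}
Let $q=\ip{z}{gz}$, where $z$ is an $\R^n$-valued function with $z(p)=0$ and
$g$ is a matrix-valued function with $g(p)=h$. Then
\begin{equation}\label{first}
L_0q(p)=\sum_\alpha|L_\alpha z(p)|_h^2 .
\end{equation}
If this is zero, then
\begin{equation}\label{second}
L_0^2q(p)=2|L_0z(p)|_h^2+\sum_{\alpha,\beta}|L_\beta L_\alpha z(p)|_h^2 .
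\end{equation}
\end{proposition}

\begin{proof}
Put $w=gz$. By \eqref{product},
\begin{equation}\label{once}
L_0q=\ip{L_0z}{w}+\ip{z}{L_0w}+\sum_\alpha\ip{L_\alpha z}{L_\alpha w}.
\end{equation}
At $p$ we have $z=w=0$ and $L_\alpha w=hL_\alpha z$, which proves
\eqref{first}.

If \eqref{first} is zero, then $z$, $w$ and all the $L_\alpha z$ and
$L_\alpha w$ vanish at $p$. Apply $L_0$ to \eqref{once} using \eqref{product},
and drop every term that has one of these as a factor. What remains at $p$ is
\[
L_0^2q=2\ip{L_0z}{L_0w}
+\sum_{\alpha,\beta}\ip{L_\beta L_\alpha z}{L_\beta L_\alpha w}.
\]
Dropping such terms from $L_0(gz)$ and $L_\beta L_\alpha(gz)$ leaves
$L_0w=hL_0z$ and $L_\beta L_\alpha w=hL_\beta L_\alpha z$ at $p$. This proves
\eqref{second}.
\end{proof}

\begin{theorem}[Optimality of the It\^o-jet projection]\label{thm:jet}
Let $\ell(x,y)$ be either $d_M(\pi(x),\phi(y))^2$ or $|\pi(x)-\phi(y)|^2$.
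With coefficients evaluated at $(y_0,0)$,
\begin{equation}\label{orderone}
E[T_1\ell]=t\sum_\alpha|B_\alpha-\hat B_\alpha|_h^2 .
\end{equation}
If $B(y_0,0)=\hat B(y_0,0)$, then
\begin{equation}\label{ordertwo}
E[T_2\ell]=t^2\bigl(|A-\hat A|_h^2+R\bigr),
\end{equation}
where $R\ge0$ does not depend on $a$, $A$, $t$ or the choice of $\ell$.

Thus, for every $t>0$, the expected expansion of order $1$ is minimized exactly
when $B(y_0,0)=\hat B(y_0,0)$, and it then vanishes. If we take $B=\hat B$
everywhere, the expected expansion of order $2$ is minimized exactly when
$A(y_0,0)=\hat A(y_0,0)$.
\end{theorem}

\begin{proof}
Let $z=P(x)-y$. The function $y\mapsto\ell(x,y)$ has a minimum at $P(x)$, so
Taylor's formula about that point has no linear term:
\begin{equation}\label{factor}
\ell(x,y)=\ell(x,P(x))+\ip{z}{gz},\qquad
g=\int_0^1(1-s)\,D_y^2\ell\bigl(x,P(x)-sz\bigr)\,\ed s .
\end{equation}
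Here $\ell(x,P(x))=0$, and $g$ is smooth near $p$.

The geodesic distance from $x_0$ to $\phi(y_0+v)$ is at least the length of the
chord, and at most the length of the path $s\mapsto\phi(y_0+sv)$,
$0\le s\le1$. Both lengths are $|v|_h+O(|v|^2)$. So for either $\ell$ we have
$\ell(x_0,y_0+v)=|v|_h^2+O(|v|^3)$, which gives $g(p)=h$.

At $p$ we have $z=0$ and, by \eqref{jet},
\[
L_\alpha z=\hat B_\alpha-B_\alpha,\qquad L_0z=\hat A-A .
\]
Proposition \ref{prop:square} and \eqref{mean} now give \eqref{orderone} and
\eqref{ordertwo}, with
$R=\frac12\sum_{\alpha,\beta}|L_\beta L_\alpha z(p)|_h^2$.
\end{proof}

By Lemma \ref{lem:actual}, the right-hand sides of \eqref{orderone} and
\eqref{ordertwo} are also the actual localized mean squared errors, up to
$O(t^2)$ and $O(t^3)$ respectively. This is the form of optimality considered
in \cite{ABF}. Requiring it from every starting point forces first
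$B(\cdot,0)=\hat B(\cdot,0)$, which fixes $R$, and then
$A(\cdot,0)=\hat A(\cdot,0)$.

\begin{remark}
The proof of Theorem \ref{thm:jet} differentiates the coefficients of the SDEs
at most twice in space and once in time. It therefore needs no more regularity
of them than is used to write down $T_2\ell$.
\end{remark}

\begin{remark}\label{rem:wording}
The wording of \cite[Theorem 3]{AB} refers to the square of the expansion,
although the function being expanded is already a squared distance. The
quantity minimized in the proof there is $E[T_k\ell]$, as above. Example
\ref{ex:line} shows that the assertion about the drift would be false if one
squared a second time.
\end{remark}

\subsection{Comparison with the It\^o-vector projection}
\label{sec:vector}

The other projection introduced in \cite{AB} is obtained by truncating the
vector error $e=x-\phi(y)$ and only then measuring its size. Its optimality
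properties \cite[Theorems 1 and 2]{AB} follow from splitting a mean square into
squared mean and variance. Recall that the weak expansion of $e$ of order $1$
is $t\,L_0e(p)+\sum_\alpha L_\alpha e(p)W_t^\alpha$.

\begin{theorem}[Optimality of the It\^o-vector projection]
Fix $t>0$. The quantity $E|T_{1/2}e|^2$ is minimized exactly when $B=\hat B$ at
$(y_0,0)$. For any fixed $B$, both $E|T_1e|^2$ and the norm of the expected
weak expansion of order $1$ are minimized exactly when $A(y_0,0)$ equals
\[
A_{\mathrm{vec}}
=\psi_*\Pi\Bigl(a-\tfrac12\sum_\alpha D^2\phi(B_\alpha,B_\alpha)\Bigr).
\]
\end{theorem}

\begin{proof}
We have $E|T_{1/2}e|^2=t\sum_\alpha|b_\alpha-D\phi(B_\alpha)|^2$, which is least
exactly when $D\phi(B_\alpha)=\Pi b_\alpha$. Each of the two expansions of
order $1$ is $t\,L_0e(p)$ plus a centred random vector that does not involve
$A$. So in both cases we must minimize the norm of
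\[
L_0e(p)=a-\tfrac12\sum_\alpha D^2\phi(B_\alpha,B_\alpha)-D\phi(A),
\]
and orthogonal projection again gives the unique solution.
\end{proof}

If we expand $|e|^2$ itself, we are led back to the It\^o-jet projection.

\begin{corollary}[Distance to the unprojected solution]\label{cor:ambient}
Let $\ell=|x-\phi(y)|^2$ and $\delta=|x-\pi(x)|^2$. Then \eqref{orderone} and
\eqref{ordertwo} hold with $\ell-\delta$ in place of $\ell$. The conclusions of
Theorem \ref{thm:jet} about the minimizing $B$ and $A$ hold for $\ell$ itself.
\end{corollary}

\begin{proof}
By the definition of $\pi$, the function $y\mapsto\ell(x,y)$ is again least at
$P(x)$. So \eqref{factor} holds with first term $\delta$, and $g(p)=h$ as
before. The expansions of $\delta$ do not involve $A$ or $B$, since $\delta$
depends on $x$ alone.
\end{proof}

These two results are consistent. When the noise has a normal component, the
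term of order $\frac12$ in $e$ is non-zero. Its product with the term of order
$\frac32$ can contribute to the mean of $|e|^2$ at order $t^2$, and
$E|T_1e|^2$ omits this contribution.

\section{Two low dimensional examples}
\label{sec:examples}

\begin{example}[A line in the plane]\label{ex:line}
Let $X=(U,V)$ solve $\ed U=V\,\ed W$, $\ed V=\ed W$ from the origin, and let
$M$ be the $u$-axis. Then $\hat A=\hat B=0$. With $B=0$ and a constant drift
$A$,
\[
U_t-Y_t=\tfrac12(W_t^2-t)-At,\qquad
E(U_t-Y_t)^2=t^2\bigl(A^2+\tfrac12\bigr).
\]
This agrees with \eqref{ordertwo}, because $L_1L_1z=1$.

Give $u,v,y$ the weights $2,1,2$. Then $\ell=(u-y)^2$ has weight $4$, while
$L_1$ and $L_0$ lower weights by $1$ and $2$. The It\^o--Taylor series
therefore terminates, and $T_2\ell=(U_t-Y_t)^2$. Hence
\[
E[(T_2\ell)^2]=t^4\bigl(\tfrac{15}{4}-4A+3A^2+A^4\bigr),
\]
which is not least at $A=0$. This justifies Remark \ref{rem:wording}.
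\end{example}

\begin{example}[The cross diffusion of \cite{AB}]
Let $\ed U=V\,\ed W$, $\ed V=U\,\ed W$, started on the unit circle $M$. The
polar angle of $X=(U,V)$ satisfies the closed equation
\[
\ed\theta=-\tfrac12\sin(4\theta)\,\ed t+\cos(2\theta)\,\ed W,
\]
which is therefore the It\^o-jet projection. Since $a=0$ and $\phi''$ is
normal, $A_{\mathrm{vec}}=0$. By Corollary \ref{cor:ambient} and Lemma
\ref{lem:actual}, using the It\^o-vector projection instead increases the
localized mean squared distance to $X_t$ by
$\frac14\sin^2(4\theta_0)\,t^2+O(t^3)$.
\end{example}

\section{The optimal drift in local coordinates}
\label{sec:coordinates}

In applications one knows $\phi$ but not $P$. The formula of
\cite[Theorem 5]{AB} for $\hat A$ can be recovered by the usual device of
differentiating the first order condition for a nearest point. We sum over
repeated Roman indices, write $h^{ij}$ for the inverse of $h$, and put
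$v^\perp=v-\Pi v$.

\begin{theorem}[Coordinate form of the drift]
At $(y_0,0)$, with $B=\hat B$, we have
$B^i_\alpha=h^{ij}\ip{b_\alpha}{\partial_j\phi}$ and
\[
\hat A^i=A^i_{\mathrm{vec}}
+h^{ij}\sum_\alpha\ip{b_\alpha^\perp}{\partial_j\partial_k\phi}\,B^k_\alpha .
\]
\end{theorem}

\begin{proof}
For $v\in\R^r$ let $y(s)=P(x_0+sv)$ and $u=y'(0)$. For small $s$,
\[
\ip{x_0+sv-\phi(y(s))}{\partial_j\phi(y(s))}=0 .
\]
The first factor vanishes at $s=0$. One derivative there gives
$h_{ji}u^i=\ip{v}{\partial_j\phi}$, so that $v-D\phi(u)=v^\perp$. Two
derivatives give
\[
h_{ji}\,D^2P^i(v,v)=-\ip{D^2\phi(u,u)}{\partial_j\phi}
+2\ip{v^\perp}{\partial_j\partial_k\phi}\,u^k .
\]
Take $v=b_\alpha$ and substitute in \eqref{jet}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The It\^o-jet projection is the SDE for which $P(X)-Y$ starts with no noise and
no drift. Its optimality follows from the factorization \eqref{factor} and two
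applications of the product rule. The argument has three further consequences.
\begin{itemize}
\item The geodesic and ambient distances give the same minimal error at order
$t^2$, as well as the same minimizer.
\item The minimizer is the same for every smooth loss $\ell(x,y)$ that has a
non-degenerate minimum in $y$ at $P(x)$. One only replaces $h$ by
$\frac12D_y^2\ell(x_0,y_0)$ in the proof.
\item The squared distance to the original solution is such a loss, so the
It\^o-jet projection is also selected by a criterion that does not mention the
metric projection.
\end{itemize}

\end{document}
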